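\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\gt}{\mathfrak}
\newcommand{\bbk}{\Bbbk}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Commuting varieties of maximal parabolic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

All varieties are defined over an algebraically closed field $\bbk$ of characteristic zero.
Let $V=\bbk^n$, where $n=a+b$, and let $U$ be the span of the first $a$ basis vectors.
Write $P=P_{a,b}$ for the stabiliser of $U$ in $\GL(V)$ and $\gt p=\gt p_{a,b}$ for its Lie algebra.
The {\it commuting variety} of $\gt p$ is
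\[
\gt C(\gt p)=\{(x,y)\in\gt p\times\gt p\mid [x,y]=0\}.
\]
Its points are the $\bbk[x,y]$-module structures on $V$ for which $U$ is a submodule.

Let $\gt t$ be the space of diagonal matrices. The pairs in which $x$ has $n$ distinct eigenvalues form an open subset of
$\gt C(\gt p)$ contained in $P(\gt t\times\gt t)$. Therefore $\gt C_0=\overline{P(\gt t\times\gt t)}$ is an
irreducible component, of dimension $\dim\gt p+n$. The problem is to decide for which $(a,b)$ there are no other
components. For $\gt p=\gt{gl}_n$ there are none, by the theorem of Motzkin and Taussky, which Richardson \cite{r} extended to
all reductive Lie algebras. Parabolic subalgebras were studied by Bulois and Evain \cite{be} in connection with nested
Hilbert schemes, and Goddard and Goodwin \cite{gg} reduced the irreducibility problem to a question about modality.
For maximal parabolic subalgebras, the following was known:
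\begin{itemize}
\item $\gt C(\gt p_{a,b})$ is irreducible if $\min(a,b)\le5$. This follows from \cite{gg} and a finiteness theorem of
Murray \cite{mu};
\item $\gt C(\gt p_{200,400})$ is reducible, as shown by Boos and Bulois \cite{bb}.
\end{itemize}
Both statements are improved here.

Section~\ref{mod} contains the facts on modality that we need.
In Section~\ref{irr}, we prove that $\gt C(\gt p_{a,b})$ is irreducible whenever $\min(a,b)\le19$.
This covers every maximal parabolic subalgebra of $\gt{gl}_n$ with $n\le39$. Once both blocks have size at least $6$,
there are infinitely many nilpotent $P$-orbits. We bound the number of parameters on which they depend
in terms of the smaller block alone.

In Section~\ref{red}, we prove that $\gt C(\gt p_{a,b})$ is reducible whenever $\min(a,b)\ge108$. This lowers the size of
the smallest known example from $n=600$ to $n=216$. We also give lower bounds for the dimension and for the number of
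components, and apply the results to nested Quot schemes of the plane.

These results do not give a complete classification. The cases left open are stated in Section~\ref{rest}.

\section{Modality and commuting varieties}\label{mod}

Let an algebraic group $H$ act on a variety $X$. The {\it modality} $\md(H:X)$ is the maximum of $\dim X_j-j$,
where $X_j$ is the union of the $j$-dimensional orbits. By the standard construction of quasi-sections,
it is also the least dimension of a constructible subset of $X$ that meets every orbit. We use the second description.

Let $\mathcal N(\gt p)$ be the set of nilpotent elements of $\gt p$. Let $B_a\subset\GL_a$ be the group of upper
triangular matrices and $\gt n_a$ the space of strictly upper triangular matrices. Set
\[
m(a,b)=\md(P_{a,b}:\mathcal N(\gt p_{a,b})),\qquad \beta(a)=\md(B_a:\gt n_a).
\]
Passing to the dual space shows that $m(a,b)=m(b,a)$. Also, $m(0,b)=0$ and $\beta(1)=0$.

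\begin{thm}[Goddard--Goodwin {\cite[Sect.~1]{gg}}]\label{GG}
Let $T\subset\GL_n$ be the diagonal torus.
\begin{itemize}
\item[\sf(i)] Let $Q\supset T$ be a parabolic subgroup with Lie algebra $\gt q$. Then $\gt C(\gt q)$ is irreducible
if and only if, for every Levi subgroup $H\supsetneq T$ of $\GL_n$, the number
$\md(Q\cap H:\mathcal N(\gt q\cap\gt h))$ is less than the semisimple rank of $H$.
\item[\sf(ii)] The commuting variety of a Borel subalgebra of $\gt{gl}_n$ is irreducible for $n\le16$.
\end{itemize}
\end{thm}

Part (ii) rests on the enumeration of conjugacy classes of unitriangular groups, see \cite{ps}.
Combining the two parts, with $H=\GL_a$, we get
\begin{equation}\label{small}
\beta(a)\le a-2\qquad\text{for }2\le a\le16 .
\end{equation}

\section{$\gt C(\gt p_{a,b})$ is irreducible for $\min(a,b)\le19$}\label{irr}

The first lemma is the finite-length case of the extension lemma of Kaplansky and Mackey, used in the proof of Ulm's theorem
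\cite[\S11]{ka}. We include a short argument.

\begin{lm}\label{ext}
Let $M$ and $M'$ be isomorphic finite-dimensional $\bbk[x]$-modules on which $x$ is nilpotent.
Let $\varphi:S\to S'$ be an isomorphism between submodules such that
$\varphi(S\cap x^jM)=S'\cap x^jM'$ for all $j$. Then $\varphi$ extends to an isomorphism $M\to M'$.
\end{lm}
\begin{proof}
Write $M'$ as a direct sum of cyclic modules. The component of $\varphi$ with values in a summand $\bbk[x]/(x^j)$
vanishes on $S\cap x^jM$. It is thus defined on a submodule of $M/x^jM$, and it extends to $M/x^jM$ because
$\bbk[x]/(x^j)$ is self-injective. Hence $\varphi$ extends to a homomorphism $f:M\to M'$. In the same way,
$\varphi^{-1}$ extends to $g:M'\to M$.

Let $M=M_0\oplus M_1$ and $M'=M'_0\oplus M'_1$ be the Fitting decompositions for $gf$ and $fg$, these maps being
nilpotent on the first summands and invertible on the second. Since $gf$ is the identity on $S$, we have $S\subset M_1$.
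Moreover, $f$ maps $M_1$ isomorphically onto $M_1'$. By the Krull--Schmidt theorem, $M_0\simeq M_0'$.
The sum of $f|_{M_1}$ and any such isomorphism is the required extension.
\end{proof}

The next statement is a modality version of Murray's reduction to the smaller block, cf.~\cite{mu,bb}.

\begin{prop}\label{borel}
For all $a,b\ge1$, we have $m(a,b)\le\beta(a)$.
\end{prop}
\begin{proof}
Fix the Jordan type of $x\in\mathcal N(\gt p)$ on $V$ and the numbers $d_j=\dim(U\cap x^jV)$. This divides
$\mathcal N(\gt p)$ into finitely many $P$-stable constructible sets. Let $X$ be one of them.

Let $\Gamma\subset X\times\gt n_a$ consist of the pairs $(x,z)$ for which there is a linear isomorphism $g:\bbk^a\to U$
with $gz=xg$ and $g(\bbk^{d_j})=U\cap x^jV$ for all $j$. This set is constructible and stable under the action of $B_a$ on the
second factor. It projects onto $X$, because a chain of $x$-stable subspaces can be refined to a complete $x$-stable flag.

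Suppose that $(x,z),(x',z)\in\Gamma$. Then some automorphism of $U$ intertwines $x|_U$ with $x'|_U$ and takes
$U\cap x^jV$ to $U\cap x'^jV$ for every $j$. By Lemma~\ref{ext}, it extends to an automorphism of $V$ intertwining $x$
with $x'$. Thus $x$ and $x'$ are $P$-conjugate.

Choose a constructible set $\Sigma\subset\gt n_a$ of dimension $\beta(a)$ meeting all $B_a$-orbits. Inside
$\Gamma\cap(X\times\Sigma)$, choose a constructible subset of dimension at most $\beta(a)$ having the same image in $\Sigma$.
By the two preceding paragraphs, its projection to $X$ meets every $P$-orbit in $X$.
\end{proof}

It remains to estimate $\beta(a)$ beyond the range of \eqref{small}.

\begin{lm}\label{split}
The $B_a$-orbits of the elements $z\in\gt n_a$ with $\dim\Ker z>a/2$ are all met by a constructible set of dimension at most
$\beta(a-1)$.
\end{lm}
\begin{proof}
Let $F_i=\langle e_1,\dots,e_i\rangle$ and $c=\dim\Ker z$. For exactly $c$ indices $i$, there is a vector
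$v\in\Ker z$ lying in $F_i\setminus F_{i-1}$. For exactly $c$ indices $i$, there is a linear form $\xi$ with
$\xi z=0$, $\xi(F_{i-1})=0$, and $\xi(F_i)\ne0$. Since $2c>a$, some index $i$ has both properties, and we may assume that $\xi(v)=1$.

Replace $e_i$ with $v$, and $e_j$ with $e_j-\xi(e_j)v$ for $j\ne i$. This change of basis lies in $B_a$, and in the
new basis the $i$-th row and the $i$-th column of $z$ vanish. For each $i$, such matrices form a copy of
$\gt n_{a-1}$, on which a subgroup of $B_a$ acts as $B_{a-1}$.
\end{proof}

\begin{lm}\label{step}
For $a\ge2$,
\[
\beta(a+1)\le\max\left\{\beta(a)+\left\lfloor\frac a2\right\rfloor-1,\ \
\beta(a-1)+\left\lfloor\frac{a-1}2\right\rfloor\right\}.
\]
\end{lm}
\begin{proof}
By Lemma~\ref{split}, the orbits of the elements $x\in\gt n_{a+1}$ with $\dim\Ker x>(a+1)/2$ depend on at most
$\beta(a)$ parameters. Write any other element as
\[
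x=\begin{pmatrix}z&v\\0&0\end{pmatrix},\qquad z\in\gt n_a,\quad v\in\bbk^a .
\]
Then $c=\dim\Ker z$ satisfies $1\le c\le\lfloor(a+1)/2\rfloor$, because $\Ker z\subset\Ker x$.

Using $B_a$, we can move $z$ into a fixed constructible set of dimension at most $\beta(a)$. If $c>a/2$, this set can be taken of
dimension at most $\beta(a-1)$. Using the last column of $B_{a+1}$, we can then rescale $v$ and add to it any vector
in the image of $z$, without changing $z$. Hence the orbit of $x$ is determined by $z$ and the class of $v$ in the
$c$-dimensional space $\bbk^a/z\bbk^a$, taken up to a non-zero scalar. This adds at most $c-1$ parameters.
The cases $c\le a/2$ and $c>a/2$ give the two terms of the maximum.
\end{proof}

\begin{thm}\label{main1}
If $\min(a,b)\le19$, then $\gt C(\gt p_{a,b})$ is irreducible.
\end{thm}
\begin{proof}
By \eqref{small}, $\beta(15)\le13$ and $\beta(16)\le14$. Lemma~\ref{step} now gives, in turn,
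\[
\beta(17)\le\max\{21,20\}=21,\quad \beta(18)\le\max\{28,22\}=28,\quad \beta(19)\le\max\{36,29\}=36 .
\]
Thus $\beta(c)\le2c-2$ for $1\le c\le19$. By Proposition~\ref{borel} and the symmetry of $m$,
\begin{equation}\label{bound}
m(a',b')\le a'+b'-2\qquad\text{if }\ \min(a',b')\le19\ \text{ and }\ a'+b'\ge2 .
\end{equation}
This includes the case $\min(a',b')=0$, where the modality vanishes.

Let $H=\prod_i\GL_{n_i}$ be a Levi subgroup properly containing $T$. Then
$P\cap H\simeq\prod_iP_{a_i,b_i}$, where $a_i+b_i=n_i$, $a_i\le a$, and $b_i\le b$. The factors with $n_i=1$ have
modality zero, and at least one $n_i$ exceeds $1$. Therefore \eqref{bound} yields
\[
\md(P\cap H:\mathcal N(\gt p\cap\gt h))=\sum_im(a_i,b_i)<\sum_i(n_i-1).
\]
The right-hand side is the semisimple rank of $H$, so Theorem~\ref{GG}(i) applies.
\end{proof}

\section{$\mathbb Z$-gradings and reducible commuting varieties}\label{red}

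We now construct a family of commuting nilpotent pairs that is too large to lie in $\gt C_0$. Dimension counts
of this kind go back to Guralnick \cite{gu} for commuting triples. Graded invariant subspaces of nilpotent operators
were studied by Ringel and Schmeier \cite{rs}, and graded families are also used in \cite{bb}.

Suppose that $V=\bigoplus_iV_i$ is a $\mathbb Z$-grading and that $U=\bigoplus_iU_i$ is a graded subspace. Then
$\gt p=\bigoplus_j\gt p(j)$, where $\gt p(j)$ consists of the operators of degree $j$. Put
$\gt p_{\ge j}=\bigoplus_{i\ge j}\gt p(i)$ and
\[
\delta=\dim\gt p(1)-\dim\gt p(0).
\]

\begin{lm}\label{family}
Suppose that $e\in\gt p(1)$ commutes with no non-zero element of $\bigoplus_{j<0}\gt p(j)$. Then $(e,0)$ lies in a
closed irreducible subset $Z\subset\gt C(\gt p)$ such that
\[
\dim Z\ge\dim\gt p+\delta+2
\]
and $x$ has only one eigenvalue for every $(x,y)\in Z$. In particular, if $n\ge2$ and $\delta\ge n-2$, then
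$Z\not\subset\gt C_0$ and $\gt C(\gt p)$ is reducible.
\end{lm}
\begin{proof}
The commutator maps $\gt p_{\ge1}\times\gt p_{\ge1}$ to $\gt p_{\ge2}$. Let $Y$ be an irreducible component of its zero
fibre passing through $(e,0)$. Then
\[
\dim Y\ge2\dim\gt p_{\ge1}-\dim\gt p_{\ge2}.
\]
The connected subgroup $Q\subset P$ with Lie algebra $\gt p_{\ge0}$ preserves $Y$. Consider the action morphism
$\pi:P\times_QY\to\gt C(\gt p)$.

The fibre $\pi^{-1}(e,0)$ embeds in
$\{gQ\in P/Q\mid g^{-1}eg\in\gt p_{\ge1}\}$. The tangent space of this scheme at the base point is
\[
\{w\in\gt p/\gt p_{\ge0}\mid[w,e]\in\gt p_{\ge1}\}.
\]
Represent $w$ by a sum of elements of negative degrees. Then $[w,e]$ has only components of degree at most $0$,
so the condition means $[w,e]=0$, and hence $w=0$. Thus a fibre of $\pi$ has an isolated point. Since the source is
irreducible, $\pi$ is generically finite onto its image. Consequently, the image has dimension at least
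\[
\dim\gt p-\dim\gt p_{\ge0}+2\dim\gt p_{\ge1}-\dim\gt p_{\ge2}=\dim\gt p+\delta .
\]
It consists of pairs of nilpotent matrices. Adding arbitrary scalars to both matrices raises the dimension by $2$.
Let $Z$ be the closure of the resulting set.

If $n\ge2$, then $Z\ne\gt C_0$, as one sees by counting eigenvalues. If also $\delta\ge n-2$, then $\dim Z\ge\dim\gt C_0$, and so
$Z\not\subset\gt C_0$.
\end{proof}

\begin{thm}\label{main2}
If $a=b=108s$ with $s\ge1$, then $\gt C(\gt p_{a,b})$ is reducible and
\[
\dim\gt C(\gt p_{a,b})\ge\dim\gt p_{a,b}+214s^2+2 .
\]
\end{thm}
\begin{proof}
First let $s=1$. Take a nilpotent operator $e$ on a $216$-dimensional space $V$ with Jordan type
\[
(13,\ 11^3,\ 9^5,\ 7^7,\ 5^8,\ 3^{10},\ 1^6).
\]
Include $e$ in an $\gt{sl}_2$-triple $\{e,h,f\}$ and let $V_i$ be the eigenspace of $h$ with eigenvalue $2i$. Then $e$
has degree $1$. By the representation theory of $\gt{sl}_2$, its centraliser in $\gt{gl}(V)$ has no components of negative degree.
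The numbers $v_i=\dim V_i$ are listed in the first row below:
\[
\begin{array}{c|ccccccccccccc}
i&-6&-5&-4&-3&-2&-1&0&1&2&3&4&5&6\\ \hline
v_i&1&4&9&16&24&34&40&34&24&16&9&4&1\\
u_i&0&0&0&0&0&7&20&27&24&16&9&4&1\\
k_i&1&4&9&16&24&27&20&7&0&0&0&0&0
\end{array}
\]
Choose a subspace $U_{-1}\subset V_{-1}$ of dimension $7$. Next choose $U_0\subset V_0$ of dimension $20$ containing
$eU_{-1}$, and $U_1\subset V_1$ of dimension $27$ containing $eU_0$. Put $U_i=0$ for $i\le-2$ and $U_i=V_i$ for $i\ge2$.
Then $U=\bigoplus U_i$ is $e$-stable and has dimension $108$. The other two rows of the table are $u_i=\dim U_i$ and $k_i=v_i-u_i$.

The stabiliser $\gt p$ of $U$ is conjugate to $\gt p_{108,108}$, and $e\in\gt p(1)$. Since
$\gt{gl}(V)/\gt p\simeq\operatorname{Hom}(U,V/U)$, we have $\dim\gt p(j)=\sum_i(v_iv_{i+j}-u_ik_{i+j})$. Hence
\begin{align*}
\delta&=\sum_{i\in\mathbb Z}u_i(k_i-k_{i+1})-\frac12\sum_{i\in\mathbb Z}(v_{i+1}-v_i)^2\\
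&=(7\cdot7+20\cdot13+27\cdot7)-(1+9+25+49+64+100+36)\\
&=498-284=214 .
\end{align*}
For arbitrary $s$, take the direct sum of $s$ copies of $(V,U,e)$. Then $n=216s$ and $\delta=214s^2\ge n-2$.
Both assertions follow from Lemma~\ref{family}.
\end{proof}

For $s\ge2$, this bound exceeds $\dim\gt C_0$. The commuting variety is then connected but not equidimensional, and hence
it is not Cohen--Macaulay.

\begin{cl}\label{many}
The variety $\gt C(\gt p_{a,b})$ has at least $\lfloor\min(a,b)/108\rfloor+1$ irreducible components.
In particular, it is reducible whenever $\min(a,b)\ge108$.
\end{cl}
\begin{proof}
For an irreducible set $W$ of commuting pairs, let $\nu(W)$ be the maximal number of distinct eigenvalues of $x$ for $(x,y)\in W$.
Fix a component $Z_1\ne\gt C_0$ of $\gt C(\gt p_{108,108})$. Then $\nu(Z_1)<216$. Adding scalars preserves $Z_1$ and each
of the other components.

Let $0\le j\le\min(a,b)/108$. Split $(V,U)$ into $j$ summands of type $(108,108)$ and $n-216j$ lines. Let $W_j$ be the
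irreducible set of block-diagonal pairs whose first $j$ blocks belong to $Z_1$. Then
\[
\nu(W_j)=n-j\,(216-\nu(Z_1)).
\]
These numbers are distinct. It therefore suffices to show that $\nu(W)=\nu(W_j)$ for any component $W\supset W_j$ of $\gt C(\gt p_{a,b})$.

Take a point $w\in W_j$ at which the blocks of $x$ have pairwise disjoint spectra and each large block lies on no
component other than $Z_1$. Choose a $\bbk[[t]]$-point $(x(t),y(t))$ of $W$ specialising to $w$ such that $x(t)$ has
$\nu(W)$ distinct eigenvalues. By Hensel's lemma, the block projections at $t=0$ lift to idempotents that are
polynomials in $x(t)$. They commute with $y(t)$ and preserve $U[[t]]$, so the whole arc splits into blocks.
Each large block is an arc in $\gt C(\gt p_{108,108})$ whose special point lies only on $Z_1$. This arc lies in $Z_1$, and
so contributes at most $\nu(Z_1)$ eigenvalues. Thus $\nu(W)\le\nu(W_j)$, as required.
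\end{proof}

Let $\mathrm{Quot}_r^{\,b,n}$ be the scheme of nested quotients
$\mathcal O_{\mathbb A^2}^{\,r}\twoheadrightarrow M\twoheadrightarrow M''$, where $M$ and $M''$ have lengths $n$ and $b$.

\begin{cl}
If $\min(b,n-b)\le19$, then $\mathrm{Quot}_r^{\,b,n}$ is irreducible for all $r\ge1$. On the other hand,
$\mathrm{Quot}_r^{\,108,216}$ is reducible for all $r\ge40$.
\end{cl}
\begin{proof}
Let $\Omega\subset\gt C(\gt p_{n-b,b})\times V^r$ be the open subset where the $r$ vectors generate $V$ as a
$\bbk[x,y]$-module. It is the principal $P$-bundle over the reduced nested Quot scheme whose fibre consists of the bases of $M$ adapted to
$\Ker(M\to M'')$. Since $P$ is connected, the base is irreducible if and only if $\Omega$ is.

The set $\Omega$ always meets $\gt C_0\times V^r$, so the first claim follows from Theorem~\ref{main1}. For $s=1$, the operator $e$ in the proof
of Theorem~\ref{main2} has $40$ Jordan blocks. Hence, for $r\ge40$, the set $\Omega$ also meets $Z\times V^r$, where
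$Z\not\subset\gt C_0$ is given by Lemma~\ref{family}. This proves the second claim.
\end{proof}

\section{The remaining block sizes}\label{rest}

Our results leave the irreducibility of $\gt C(\gt p_{a,b})$ undecided for $20\le\min(a,b)\le107$.
If $n_0$ is the least $n$ for which some maximal parabolic subalgebra of $\gt{gl}_n$ has a reducible commuting variety,
then Theorems~\ref{main1} and~\ref{main2} give
\[
40\le n_0\le216,
\]
in place of the earlier bounds $12\le n_0\le600$. We have not determined $n_0$, nor the exact dimension of $\gt C(\gt p_{a,b})$
in the reducible cases.

Better estimates for $\beta(a)$ would extend Theorem~\ref{main1}, but Proposition~\ref{borel} itself discards information.
A chain $U\supset U\cap xV\supset U\cap x^2V\supset\cdots$ with prescribed structure can occur only if $V$ is
large enough, and our argument does not use this restriction. Taking it into account is a natural way to try to narrow the gap.

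\end{document}
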